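\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{Galois groups of the multipliers of integer polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Galois group of the multipliers of period $n$ of a fixed monic polynomial map with integer coefficients, as $n$ tends to infinity. If the map is quadratic and is neither a power map nor a Chebyshev map, we prove that its multipliers of prime period $n$ generate a number field whose degree is doubly exponential in $n$. For $z \mapsto z^{2} +z +c$, with $c$ in an explicit set of integers of positive density, we prove that the Galois group for the period $n = 2^{k}$ has an alternating composition factor of degree exponential in $n$. In particular, these multipliers cannot be expressed by radicals. Both results follow from a theorem valid in every degree. It rests on a power-saving bound, uniform in $p$, for the number of parabolic periodic points modulo $p$.
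\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a complex polynomial map of degree $d \geq 2$. A point $z \in \C$ has \emph{period} $n$ if $n$ is the least positive integer such that $f^{\circ n}(z) = z$, and its \emph{multiplier} is then $\lambda(z) = (f^{\circ n})'(z)$. When $f$ has rational coefficients, the multipliers of period $n$ generate a finite Galois extension $L_{n}^{f}$ of $\Q$. We denote its Galois group by $G_{n}^{f}$. Our purpose is to show that these groups are very large.

\begin{definition}
The map $f$ is \emph{exceptional} if it is affinely conjugate to $z \mapsto z^{d}$ or to $\pm T_{d}$, where $T_{d}\left( u +u^{-1} \right) = u^{d} +u^{-d}$.
\end{definition}

The multipliers of an exceptional map are integers. Milnor~\cite{M2006} conjectured a converse for rational maps, with flexible Latt\`{e}s maps as further exceptions. Huguin~\cite{H2021} proved it in degree $2$ by factoring the polynomials whose roots are the multipliers of period at most $5$. Ji and Xie~\cite{JX2023} proved it in every degree, and Huguin then obtained a stronger statement, which reads as follows for polynomial maps.

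\begin{proposition}[\cite{H2023}]
\label{proposition:Huguin}
If $f$ is not exceptional, then no number field contains all its multipliers.
\end{proposition}

Much more should be true. The group $G_{n}^{f}$ is a quotient of a group of permutations of the cycles of period $n$. There are about $d^{n}/n$ such cycles, and one expects nearly all permutations to occur. For $z \mapsto z^{2} +c$, with $c$ an indeterminate, all of them do, by a theorem of Bousch~\cite{B1992}. By Hilbert's irreducibility theorem, the same holds for most integers $c$ once $n$ is fixed. This gives no information about a fixed map as $n$ grows, which is the situation considered here.

Our first result shows that the degree of $L_{n}^{f}$ has the expected doubly exponential growth.

\begin{theorem}
\label{theorem:degree}
Let $f \in \Z[z]$ be a monic quadratic polynomial that is not exceptional. There exists $\kappa > 0$ such that, for every sufficiently large prime $n$, \[ \left[ L_{n}^{f} : \Q \right] \geq 2^{\kappa 2^{n/7}} \, \text{.} \]
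\end{theorem}

Our second result concerns the structure of the group. We write $\mathfrak{A}_{m}$ and $\mathfrak{S}_{m}$ for the alternating and symmetric groups on $m$ letters.

\begin{theorem}
\label{theorem:radicals}
Let $f(z) = z^{2} +z +c$, where $c \in \Z$ is such that $(4 c +1) (4 c +9)$ is prime to the Fermat numbers $2^{2^{j}} +1$ with $j \geq 1$. There exists $\kappa > 0$ such that, for every sufficiently large power $n$ of $2$, the multipliers of period $n$ are Galois conjugate to one another and $G_{n}^{f}$ has a composition factor $\mathfrak{A}_{m}$ with $m \geq \kappa 2^{n/7}$.
\end{theorem}

\begin{remark}
The hypothesis holds for $c = 0$, $-2$ and $\pm 3$. It also holds for a set of integers of positive density. Indeed, $2^{2^{j}} +1$ has at most $2^{j}$ prime factors, all congruent to $1$ modulo $2^{j +1}$. Hence the reciprocals of the primes concerned have a finite sum, and each of these primes excludes two residue classes.
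\end{remark}

\begin{corollary}
Let $f$ be as in Theorem~\ref{theorem:radicals}, for instance $f(z) = z^{2} +z$. For large $k$, no point and no multiplier of period $2^{k}$ is expressible by radicals. Moreover, every finite group is a subquotient of $G_{2^{k}}^{f}$ for all large $k$.
\end{corollary}

Both theorems are deduced from a statement that holds in every degree. In Subsection~\ref{subsection:defect}, we attach to each monic non-exceptional $f \in \Z[z]$ a finite set $S_{f}$ of primes. Roughly speaking, these are the primes modulo which $f$ becomes inseparable or behaves like an exceptional map.

\begin{definition}
A period $n$ is \emph{admissible} for $f$ if, for every point $z$ of period $n$, the primes in $S_{f}$ contribute a factor at most $20$ to the root discriminant of $\Q(z)$.
\end{definition}

For example, $n$ is admissible if $f^{\circ n}(z) -z$ has no multiple root modulo any prime in $S_{f}$. Every period is admissible for $z^{2} -1$, and for $z^{d} +1$ with $d \geq 3$ (see Example~\ref{example:unicritical}). Put \[ A_{d} = 4 +\frac{\log d}{\log d -\log(d -1)} \quad \text{and} \quad \varepsilon_{d} = \frac{1}{A_{d} +2} \, \text{,} \] so that $\varepsilon_{2} = 1/7$.

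\begin{theorem}
\label{theorem:main}
Let $f \in \Z[z]$ be a monic polynomial of degree $d \geq 2$ that is not exceptional, and let $\varepsilon = \varepsilon_{d}$. There exists $\kappa > 0$ such that the following hold for every sufficiently large admissible period $n$.
\begin{enumerate}
\item The degree of $L_{n}^{f}$ is at least $2^{\kappa d^{\varepsilon n}}$.
\item The product of the primes that ramify in $L_{n}^{f}$ is at least $2^{\kappa d^{\varepsilon n}/n}$.
\item If some point of period $n$ has degree $\Delta \geq \kappa^{-1} d^{(1 -\varepsilon) n}$ over $\Q$, then $G_{n}^{f}$ has a composition factor $\mathfrak{A}_{m}$ with $m \geq 5$ and $m \geq \kappa \Delta d^{-(1 -\varepsilon) n}$.
\end{enumerate}
\end{theorem}

These results fall short of the full expectation. We do not determine $G_{n}^{f}$, and our use of discriminant bounds restricts both the maps and the periods. We leave the following question open.

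\begin{question}
Let $f$ be a rational map over a number field $K$ that is not a power map, a Chebyshev map or a Latt\`{e}s map. Does the Galois group over $K$ of its multipliers of period $n$ have an alternating composition factor of degree exponential in $n$, for all large $n$?
\end{question}

The Galois theory of periodic points was developed by Vivaldi and Hatjispyros~\cite{VH1992} and by Morton and Patel~\cite{MP1994}. Krumm~\cite{K2019} studied specializations for small fixed periods. Ji, Xie and Zhang~\cite{JXZ2023} strengthened Proposition~\ref{proposition:Huguin} in another direction, by showing that the multipliers generate a multiplicative group of infinite rank. For a fixed map and growing $n$, Dinh and Yap~\cite{DY2025} proved an exponential lower bound for the degree of the field generated by the periodic points, for all polarized endomorphisms over number fields. That field contains $L_{n}^{f}$, so our bound applies to it as well. We know of no earlier superexponential bound, and of no earlier example of a map over $\Q$ whose groups $G_{n}^{f}$ have arbitrarily large alternating composition factors.

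Several ideas in the proof are borrowed. Combining inertia elements of small support with a lower bound for discriminants is the classical way to compute Galois groups of trinomials (see~\cite{O1987} and~\cite[Section~4.4]{S1992}). The link between discriminants and parabolic cycles is studied by Morton and Vivaldi~\cite{MV1995}. Our auxiliary polynomial follows the method of Stepanov~\cite{S1969}; compare~\cite{CZ2013}. The $2$-adic irreducibility used for Theorem~\ref{theorem:radicals} is in the spirit of Lubin's work~\cite{L1995}.

Section~\ref{section:prelim} gathers facts about dynatomic polynomials, discriminants and primitive groups, and introduces an invariant that measures how far a map is from being exceptional.

Section~\ref{section:proof} contains the proofs. We show that an inertia group at a prime outside $S_{f}$ moves only $O\left( d^{(1 -\varepsilon) n} \right)$ of the points of period $n$, uniformly in the prime. On the other hand, bounds for discriminants force almost every multiplier to be moved by such a group. Theorem~\ref{theorem:main} follows, and we conclude by checking its hypotheses for quadratic maps.

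\section{Some preliminaries}
\label{section:prelim}

\subsection{Dynatomic polynomials and multiplier polynomials}

Let $f \in \Z[z]$ be monic of degree $d \geq 2$. The \emph{dynatomic polynomials} of $f$ are the monic polynomials $\Phi_{n} \in \Z[z]$ such that \[ f^{\circ n}(z) -z = \prod_{k \mid n} \Phi_{k}(z) \quad \text{for all} \quad n \geq 1 \, \text{.} \] The degree $\nu(n)$ of $\Phi_{n}$ is equivalent to $d^{n}$. The roots of $\Phi_{n}$ are the points of period $n$, together with the points whose period $k$ is a proper divisor of $n$ and whose multiplier is a root of unity of order $n/k$ (see~\cite[Section~4.1]{S2007}).

By a theorem of Fatou, only finitely many cycles have a root of unity as their multiplier. So, for large $n$, the roots of $\Phi_{n}$ are simple and form the set $Z_{n}$ of points of period $n$. These points and their multipliers are algebraic integers. The map $\lambda \colon Z_{n} \rightarrow \Qbar$ commutes with $\Gal\left( \Qbar/\Q \right)$, and $L_{n}^{f}$ is the splitting field of the \emph{multiplier polynomial}, which has one root $\lambda(z)$ for each cycle in $Z_{n}$.

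\subsection{The defect of a polynomial map}
\label{subsection:defect}

Let $k$ be an algebraically closed field and let $f \in k[z]$ have degree $d \geq 2$. By a \emph{divisor} we mean a function $E \colon k \rightarrow \mathbb{R}$ such that $\lVert E \rVert = \sum_{z \in k} \lvert E(z) \rvert$ is finite. For $g \in k(z)^{*}$, the divisor $\divi g$ records the orders of $g$ at the points of $k$. If $e_{z}$ is the local degree of $f$ at $z$, we set \[ f^{*} E(z) = e_{z} E\left( f(z) \right) \quad \text{and} \quad f_{*} E(y) = \sum_{f(z) = y} E(z) \, \text{.} \] Then $\lVert f^{*} E \rVert = d \lVert E \rVert$ and $\lVert f_{*} E \rVert \leq \lVert E \rVert$.

Suppose that $f' \neq 0$, and put \[ R = \divi f' \quad \text{and} \quad E_{f} = \sum_{i \geq 1} d^{-i} (f_{*})^{i} R \, \text{.} \] We have $E_{f} \geq 0$ and $\lVert E_{f} \rVert \leq 1$, with equality if $d \neq 0$ in $k$. Moreover, $E_{f}$ is the fixed point of the contraction $E \mapsto d^{-1} f_{*}(E +R)$.

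\begin{definition}
The \emph{defect} of $f$ is $\delta(f) = \lVert f^{*} E_{f} -E_{f} -R \rVert$ if $f' \neq 0$, and $\delta(f) = 0$ otherwise. For a monic $f \in \Z[z]$, we denote by $S_{f}$ the set of primes $p$ such that the reduction $f_{p} \in \overline{\mathbb{F}}_{p}[z]$ has defect $0$.
\end{definition}

The defect is invariant under affine conjugacy.

\begin{proposition}
\label{proposition:defect}
Let $f \in \Z[z]$ be monic and not exceptional. Then $S_{f}$ is finite and $\inf_{p \notin S_{f}} \delta\left( f_{p} \right) > 0$.
\end{proposition}

\begin{proof}
We first show that $\delta(f) > 0$ over $\C$. Assume the contrary. Since $R(z) = e_{z} -1$, the function $\rho = 1 -E_{f}$ satisfies $\rho(z) = e_{z} \rho\left( f(z) \right)$. As $f$ is not conjugate to $z^{d}$, every $y \in \C$ has infinitely many iterated preimages. At each of them, $\rho$ is a positive integer multiple of $\rho(y)$. Since $E_{f}$ is summable, these values come arbitrarily close to $1$. Hence $1/\rho(y)$ is a positive integer.

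The nonzero values of $E_{f}$ therefore lie in $[1/2, 1)$, and their sum is $1$. So $E_{f}$ equals $1/2$ at two points, which we move to $\pm 2$ by a conjugacy, and vanishes elsewhere. The relation satisfied by $\rho$ now says that $\pm 2$ are simple roots of $f(z)^{2} -4$ and that the other roots are double. This gives $d^{2} \left( f(z)^{2} -4 \right) = \left( z^{2} -4 \right) f'(z)^{2}$. The solutions of degree $d$ of this classical equation are $\pm T_{d}$, a contradiction.

It remains to show that $\delta\left( f_{p} \right)$ tends to $\delta(f)$ as $p \rightarrow \infty$. Truncating the series $E_{f}$ after $r$ terms changes the defect by at most $(d +1) d^{-r}$, over any field. The truncated defect depends only on the critical points, their first $r$ images, the preimages of these images, and the multiplicities involved. For all but finitely many $p$, these finitely many algebraic numbers are integral and remain distinct at a place above $p$, and the factorizations of $f'$ and of the polynomials $f -y$ reduce to the corresponding factorizations for $f_{p}$. The truncated defects of $f$ and $f_{p}$ are then equal.
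\end{proof}

\begin{example}
\label{example:unicritical}
Let $f(z) = z^{d} +c$, with $c d \neq 0$ in $k$, and let $\zeta \neq 1$ be a $d$th root of unity. The divisor $f^{*} E_{f}$ takes the same value at $c$ and $\zeta c$, and $R$ vanishes at both points. Thus $\delta(f) \geq E_{f}(c) -E_{f}(\zeta c)$. Since $E_{f}(c) \geq 1 -1/d$ and $\lVert E_{f} \rVert = 1$, we get $\delta(f) > 0$ if $d \geq 3$. If $d = 2$ and $c \neq -2$, then $-c$ differs from $f(0)$ and $f^{\circ 2}(0)$, so that $E_{f}(-c) \leq 1/4$ and $\delta(f) \geq 1/4$.

Consequently, $S_{f}$ contains only divisors of $d$ when $f$ is $z^{2} -1$, or $z^{d} +1$ with $d \geq 3$. Modulo these primes, $f^{\circ n}(z) -z$ has derivative $-1$, so every period is admissible.
\end{example}

\subsection{Discriminants and primitive groups}

The \emph{root discriminant} of a number field $F$ is $\rd(F) = \lvert \disc F \rvert^{1/[F : \Q]}$. We write $\rd(F) = \prod_{p} \rd_{p}(F)$, where $\rd_{p}(F)$ is a real power of $p$. If $F' \subset F$, then $\rd_{p}(F') \leq \rd_{p}(F)$. We use the following unconditional form of Odlyzko's bound.

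\begin{proposition}[see~\cite{O1990}]
\label{proposition:Odlyzko}
There exists an integer $D_{0}$ such that $\rd(F) \geq 22$ for every number field $F$ of degree greater than $D_{0}$.
\end{proposition}

Let $\pp$ be a place of $\Qbar$ above $p$, with valuation $v$ such that $v(p) = 1$ and with inertia group $I_{\pp} \subset \Gal\left( \Qbar/\Q \right)$. For $\alpha \in \Qbar$, the ramification index $e$ of $\Q(\alpha)$ at $\pp$ is the cardinality of the orbit $I_{\pp} \alpha$. The valuation $w_{\pp}(\alpha)$ of the different of $\Q(\alpha)$ at $\pp$ satisfies
\begin{equation}
\label{equation:different}
w_{\pp}(\alpha) \leq 1 -\frac{1}{e} +v(e)
\end{equation}
by~\cite[Chapter~III, \S 6]{S1979}. Moreover, $\log_{p} \rd_{p}\left( \Q(\alpha) \right)$ is the average of $w_{\pp}$ over the conjugates of $\alpha$. The points of an orbit of $I_{\pp}$ on algebraic integers have the same reduction, so we obtain the next statement.

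\begin{lemma}
\label{lemma:local}
Let $\alpha$ be a root of a monic polynomial in $\Z[z]$ whose roots modulo $p$ all have multiplicity at most $e_{0}$. Then $\rd_{p}\left( \Q(\alpha) \right) = 1$ if $e_{0} = 1$, and $\rd_{p}\left( \Q(\alpha) \right) \leq p^{2 -1/p}$ if $e_{0} = p$.
\end{lemma}

The last ingredient depends on the classification of finite simple groups. It is used only for part~(3) of Theorem~\ref{theorem:main} and its consequences.

\begin{proposition}[Liebeck and Saxl~\cite{LS1991}]
\label{proposition:LS}
Let $H$ be a primitive permutation group on a finite set $\Omega$. Suppose that some nontrivial element of $H$ moves fewer than $\lvert \Omega \rvert/3$ points. Then $\mathfrak{A}_{m}^{r} \subset H \subset \mathfrak{S}_{m} \wr \mathfrak{S}_{r}$ for some $m \geq 5$ and $r \geq 1$, and $\Omega$ is the set of $r$-tuples of $h$-element subsets of $\lbrace 1, \dotsc, m \rbrace$, for some $1 \leq h < m$, with the product action.
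\end{proposition}

\begin{corollary}
\label{corollary:LS}
If a nontrivial element of a primitive group $H$ moves a proportion at most $\theta < 1/3$ of the points, then $H$ has a composition factor $\mathfrak{A}_{m}$ with $m \geq 1/\theta$.
\end{corollary}

\begin{proof}
It suffices to check that a nontrivial element of $\mathfrak{S}_{m} \wr \mathfrak{S}_{r}$ moves a proportion at least $1/m$ of $\Omega$. If it permutes the $r$ factors nontrivially, then one entry of a fixed tuple is determined by another, so it fixes a proportion at most $1/m$. Otherwise, it acts on some factor by a permutation that sends some $i$ to $j \neq i$. It then moves every tuple whose corresponding entry contains $i$ but not $j$. These tuples form a proportion $\frac{h (m -h)}{m (m -1)} \geq \frac{1}{m}$ of $\Omega$.
\end{proof}

\section{Proof of the results}
\label{section:proof}

Theorem~\ref{theorem:main} will follow from three lemmas. In the first two, $k$ is an algebraically closed field of any characteristic, and $f \in k[z]$ has degree $d \geq 2$ and satisfies $\delta(f) \geq \delta$ for some $\delta \in (0, 1]$. We write $A = A_{d}$, $\varepsilon = \varepsilon_{d}$ and $C_{0} = 20 d^{2}/\delta$.

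\begin{lemma}
\label{lemma:independence}
Let $a \geq 1$ and $J \geq 2$ be integers such that $d^{a} > C_{0} J^{A}$. Then the polynomials \[ x^{i} \left( (f^{\circ a})'(x) \right)^{j} \, \text{,} \quad 0 \leq i, j \leq J \, \text{,} \] are linearly independent over the field $k\left( f^{\circ a}(x) \right)$.
\end{lemma}

\begin{proof}
For $t \geq 0$, put $x_{t} = f^{\circ t}(x)$, $K_{t} = k\left( x_{t} \right)$ and $\ell_{t} = (f^{\circ t})'(x)$. The extension $K_{t}/K_{t +1}$ is separable of degree $d$, the element $x$ has degree $d^{t}$ over $K_{t}$, and $\ell_{t +1} = f'\left( x_{t} \right) \ell_{t} \neq 0$. Let $b$ be the least integer such that $d^{b} > 2 J^{2}$. Then $d^{b} \leq 2 d J^{2}$, and so $b < a$.

Suppose that the conclusion fails. Then there is an irreducible $P_{a} \in K_{a}[X, W]$, of degree at most $J$ in each variable, with $P_{a}\left( x, \ell_{a} \right) = 0$. For $t = a -1, \dotsc, b$, choose an irreducible factor $P_{t} \in K_{t}[X, W]$ of $P_{t +1}\left( X, f'\left( x_{t} \right) W \right)$ such that $P_{t}\left( x, \ell_{t} \right) = 0$. Let $M_{t} = \deg_{W} P_{t}$. We have $M_{t} \geq 1$ because $d^{t} > J$, and $W$ does not divide $P_{t}$ because $\ell_{t} \neq 0$.

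For a polynomial $P = \sum_{j = 0}^{M} p_{j}(X) W^{j}$ with $p_{0} p_{M} \neq 0$, let $\gamma(P)$ be the leading coefficient of $p_{0}$ divided by that of $p_{M}$. This quantity is multiplicative in $P$ and equals $1$ on constants. We view $\gamma\left( P_{t} \right)$ as a rational function of $x_{t}$, and we define the divisor \[ E_{t} = \frac{1}{M_{t}} \divi \gamma\left( P_{t} \right) \, \text{.} \]

\smallskip

\emph{Step 1: passing from $t$ to $t +1$.} Let $b \leq t < a$. The polynomial $Q = P_{t}\left( X, W/f'\left( x_{t} \right) \right)$ divides $P_{t +1}$ in $K_{t}[X, W]$, and $\gamma(Q) = f'\left( x_{t} \right)^{M_{t}} \gamma\left( P_{t} \right)$. The norm of $Q$ from $K_{t}$ to $K_{t +1}$ divides $P_{t +1}^{d}$. As $P_{t +1}$ is irreducible, this norm is a constant multiple of $P_{t +1}^{e}$ for some $e \in \lbrace 1, \dotsc, d \rbrace$. Comparing degrees gives $d M_{t} = e M_{t +1}$. Moreover, $\gamma\left( P_{t +1} \right)^{e}$ is the norm of $\gamma(Q)$, and taking divisors yields
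\begin{equation}
\label{equation:push}
E_{t +1} = d^{-1} f_{*}\left( E_{t} +R \right) \, \text{.}
\end{equation}
If $e < d$, then
\begin{equation}
\label{equation:growth}
M_{t +1} \geq \frac{d}{d -1} M_{t} \, \text{.}
\end{equation}
If $e = d$, then $Q$ and $P_{t +1}$ have the same total degree and are therefore proportional. In this case $\gamma\left( P_{t +1} \right) = \gamma(Q)$ and $M_{t +1} = M_{t}$, so that
\begin{equation}
\label{equation:pull}
f^{*} E_{t +1} = E_{t} +R \, \text{.}
\end{equation}

\smallskip

\emph{Step 2: a bound for $E_{b}$.} Consider the elements $x^{i} \ell_{b}^{j}$, with $0 \leq i \leq \deg_{X} P_{b}$ and $0 \leq j \leq M_{b}$. We claim that $P_{b}$ is the only linear relation among them over $K_{b}$, up to a scalar. Indeed, any other relation would be a polynomial prime to $P_{b}$. Eliminating $W$, we would obtain a nonzero polynomial in $K_{b}[X]$ of degree at most $2 J^{2} < d^{b}$ that vanishes at $x$, which is impossible.

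Each $x^{i} \ell_{b}^{j}$ is a polynomial in $x$ of degree less than $\left( M_{b} +1 \right) d^{b}$. Hence its coordinates in the basis $1, x, \dotsc, x^{d^{b} -1}$ of $k(x)$ over $K_{b}$ are polynomials in $x_{b}$ of degree at most $M_{b}$. By Cramer's rule, we may scale $P_{b}$ so that its coefficients are polynomials in $x_{b}$ of degree at most $(J +1)^{2} M_{b}$. It follows that $\lVert E_{b} \rVert \leq 2 (J +1)^{2}$, and thus $\lVert E_{b} -E_{f} \rVert \leq 5 J^{2}$.

\smallskip

\emph{Step 3: conclusion.} By~\eqref{equation:push}, we have $\lVert E_{t} -E_{f} \rVert \leq 5 J^{2} d^{b -t}$ for $b \leq t \leq a$. Whenever~\eqref{equation:pull} holds, we therefore have \[ \delta \leq \delta(f) = \left\lVert f^{*}\left( E_{f} -E_{t +1} \right) -\left( E_{f} -E_{t} \right) \right\rVert \leq 10 J^{2} d^{b -t} \, \text{.} \] Let $b'$ be the least integer such that $10 J^{2} d^{b -b'} < \delta$. Then $b' > b$ and \[ d^{b'} \leq 10 d J^{2} \delta^{-1} d^{b} \leq C_{0} J^{4} \, \text{,} \] so that $b' < a$. For $b' \leq t < a$, equation~\eqref{equation:pull} fails, and hence~\eqref{equation:growth} holds. This gives $\left( \frac{d}{d -1} \right)^{a -b'} \leq M_{a} \leq J$, that is, $d^{a -b'} \leq J^{A -4}$. We obtain $d^{a} \leq C_{0} J^{A}$, contrary to the hypothesis.
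\end{proof}

We now use this independence to build an auxiliary polynomial of small degree that vanishes at the periodic points with a given multiplier.

\begin{lemma}
\label{lemma:gcd}
There exists $C_{1} > 0$, depending only on $d$ and $\delta$, such that \[ \deg \gcd\left( f^{\circ n}(x) -x, \, (f^{\circ n})'(x) -\mu \right) \leq C_{1} d^{(1 -\varepsilon) n} \] for all $n \geq 1$ and all $\mu \in k^{*}$.
\end{lemma}

\begin{proof}
Let $m$ be the largest integer such that $2^{A} C_{0} d^{m (A +2)/2} < d^{n}$. The degree in question is at most $d^{n}$, so by enlarging $C_{1}$ we may assume that $m \geq 1$. Put \[ a = n -m \, \text{,} \quad J = \left\lceil d^{m/2} \right\rceil \, \text{,} \quad \varphi = f^{\circ a} \, \text{,} \quad \psi = f^{\circ m} \, \text{.} \] Since $2 \leq J \leq 2 d^{m/2}$, we have $d^{a} > C_{0} J^{A}$.

We look for $U_{0}, \dotsc, U_{J} \in k[X, Y]$, not all zero, with $\deg_{X} U_{j} \leq J$ and $\deg_{Y} U_{j} \leq 2 J$, such that
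\begin{equation}
\label{equation:auxiliary}
\sum_{j = 0}^{J} U_{j}\left( \psi(y), y \right) \mu^{j} \psi'(y)^{J -j} = 0 \quad \text{in} \quad k[y] \, \text{.}
\end{equation}
The left-hand side has degree at most $2 J d^{m} +2 J \leq 2 J^{3} +2 J$. There are $(J +1)^{2} (2 J +1) > 2 J^{3} +2 J +1$ unknown coefficients, so a solution exists. Define \[ V(x) = \sum_{j = 0}^{J} U_{j}\left( x, \varphi(x) \right) \varphi'(x)^{j} \, \text{.} \] This polynomial has degree at most $3 J d^{a}$, and it is nonzero by Lemma~\ref{lemma:independence}.

Let $I \subset k[x]$ be the ideal generated by the two polynomials of the statement, and write $y = \varphi(x)$. Modulo $I$, we have $\psi(y) \equiv x$ and $\varphi'(x) \psi'(y) \equiv \mu$. Thus $\psi'(y)$ is invertible modulo $I$, and $\psi'(y)^{J} V(x)$ is congruent to the left-hand side of~\eqref{equation:auxiliary}. Therefore $V \in I$, and the greatest common divisor has degree at most \[ 3 J d^{a} \leq 6 d^{n -m/2} \, \text{.} \] Finally, the maximality of $m$ gives $d^{-m/2} \leq \sqrt{d} \left( 2^{A} C_{0} \right)^{\varepsilon} d^{-\varepsilon n}$.
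\end{proof}

From now on, $f \in \Z[z]$ is monic of degree $d \geq 2$ and is not exceptional, and $n$ is large. The next lemma does not require $n$ to be admissible.

\begin{lemma}
\label{lemma:inertia}
There exists $C > 0$, depending only on $f$, such that $s = C d^{(1 -\varepsilon) n}$ has the following properties.
\begin{itemize}
\item[(a)] If $\pp$ is a place of $\Qbar$ above a prime $p \notin S_{f}$, then $I_{\pp}$ fixes all but at most $s$ points of $Z_{n}$.
\item[(b)] At most $s$ points of $Z_{n}$ have a multiplier of degree at most $D_{0}$ over $\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition:defect}, Lemma~\ref{lemma:gcd} applies to all the maps $f_{p}$, with $p \notin S_{f}$, with the same constant $C_{1}$. Put $g = f_{p}^{\circ n}(x) -x$. A root of $g$ of multiplicity $e \geq 2$ is a root of $\gcd(g, g')$ of multiplicity at least $e -1 \geq e/2$. Taking $\mu = 1$, we see that at most $2 C_{1} d^{(1 -\varepsilon) n}$ points of $Z_{n}$ reduce modulo $\pp$ to multiple roots of $g$. If $\tau \in I_{\pp}$ moves $z \in Z_{n}$, then $z$ and $\tau(z)$ are distinct and have the same reduction, which is therefore a multiple root. This proves~(a).

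For~(b), fix one place $\pp$ above a prime $p \notin S_{f}$. A multiplier of degree at most $D_{0}$ reduces to an element $\mu$ of the field with $p^{D_{0}!}$ elements. We have just counted the points for which $\mu = 1$. For $\mu \neq 1$, the corresponding roots of $g$ are simple, so each of them is the reduction of at most one point of $Z_{n}$. There are at most $C_{1} d^{(1 -\varepsilon) n}$ such roots if $\mu \neq 0$. There are at most $(d -1) n$ of them if $\mu = 0$, since their cycles then contain a zero of $f_{p}'$. Summing over $\mu$ proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Write $\nu = \nu(n)$, and put $F_{z} = \Q\left( \lambda(z) \right) \subset \Q(z)$ for $z \in Z_{n}$. Let $Z' \subset Z_{n}$ be the set of points $z$ such that $\left[ F_{z} : \Q \right] > D_{0}$. By Lemma~\ref{lemma:inertia}, it has at least $\nu -s$ elements. As $n$ is admissible, Proposition~\ref{proposition:Odlyzko} gives
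\begin{equation}
\label{equation:ramified}
\prod_{p \notin S_{f}} \rd_{p}\left( F_{z} \right) \geq \frac{22}{20} \quad \text{for all} \quad z \in Z' \, \text{.}
\end{equation}
In particular, for each $z \in Z'$, the multiplier $\lambda(z)$ is moved by an element of an inertia group above some prime outside $S_{f}$.

\smallskip

(1) We choose inductively points $z_{j} \in Z'$ and such inertia elements $\tau_{j}$, so that $\tau_{j}$ moves $\lambda\left( z_{j} \right)$ and $\tau_{1}, \dotsc, \tau_{j -1}$ fix $z_{j}$. Each $\tau_{i}$ moves at most $s$ points, so this is possible as long as $j s < \nu$. The group generated by $\tau_{1}, \dotsc, \tau_{j -1}$ fixes $\lambda\left( z_{j} \right)$, while $\tau_{j}$ does not. Hence the images of the groups $\left\langle \tau_{1}, \dotsc, \tau_{j} \right\rangle$ form a strictly increasing chain of subgroups of $G_{n}^{f}$. It follows that $\left\lvert G_{n}^{f} \right\rvert \geq 2^{\nu/s -1}$, and $\nu/s$ is equivalent to $C^{-1} d^{\varepsilon n}$.

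\smallskip

(2) Let $\pp$ be a place above $p \notin S_{f}$. The number $w_{\pp}\left( \lambda(z) \right)$ vanishes unless $I_{\pp}$ moves $z$, and the orbits of $I_{\pp}$ in $Z_{n}$ have at most $s$ elements. Since $Z_{n}$ is stable under the Galois group, \eqref{equation:different} yields \[ \sum_{z \in Z_{n}} \log \rd_{p}\left( F_{z} \right) = \log p \sum_{z \in Z_{n}} w_{\pp}\left( \lambda(z) \right) \leq s \left( 1 +\log_{2} s \right) \log p \, \text{.} \] The left-hand side is zero unless $p$ ramifies in $L_{n}^{f}$. Summing over $p \notin S_{f}$ and using~\eqref{equation:ramified}, we obtain \[ \sum_{p \text{ ramified}} \log p \geq \frac{(\nu -s) \log(11/10)}{s \left( 1 +\log_{2} s \right)} \, \text{.} \] The right-hand side is at least a positive constant times $d^{\varepsilon n}/n$.

\smallskip

(3) Let $z \in Z_{n}$ have degree $\Delta$, and put $\theta = D_{0} s/\Delta$. If $\kappa$ is small enough, the hypothesis on $\Delta$ ensures that \[ \frac{1}{\theta} \geq D_{0}! +5 \quad \text{and} \quad \frac{1}{\theta} \geq \kappa \Delta d^{-(1 -\varepsilon) n} \, \text{.} \] In particular $\Delta > s$. The multipliers of the $\Delta$ conjugates of $z$ have the same degree, so $z \in Z'$ by Lemma~\ref{lemma:inertia}(b).

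Let $F_{0}$ be maximal among the subfields of $F_{z}$ that are unramified outside $S_{f}$. Then $\rd\left( F_{0} \right) \leq 20$, so that $\left[ F_{0} : \Q \right] \leq D_{0}$ and $F_{0} \neq F_{z}$. Let $F_{1}$ be minimal among the subfields of $F_{z}$ that strictly contain $F_{0}$. Let $\Omega$ be the set of embeddings $F_{1} \rightarrow \Qbar$ that are the identity on $F_{0}$. By the minimality of $F_{1}$, the group $G' = \Gal\left( L_{n}^{f}/F_{0} \right)$ induces a primitive group $H$ of permutations of $\Omega$.

By the maximality of $F_{0}$, some prime $p \notin S_{f}$ ramifies in $F_{1}$. So there is an inertia element $\tau$ above $p$ that moves an embedding of $F_{1}$, and it fixes all the embeddings of $F_{0}$. After replacing $\tau$ by a conjugate, we may assume that it moves an element of $\Omega$. The embeddings of $F_{1}$ correspond to a partition of the conjugates of $z$ into blocks of equal size, and $\tau$ moves at most $s$ of these conjugates. Hence $\tau$ moves a proportion at most $s/\Delta$ of the embeddings of $F_{1}$, and a proportion at most $\theta$ of $\Omega$.

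By Corollary~\ref{corollary:LS}, the group $H$ has a composition factor $\mathfrak{A}_{m}$ with $m \geq 1/\theta$, and so does $G'$. The normal core of $G'$ in $G_{n}^{f}$ has index at most $D_{0}!$, which is less than $\left\lvert \mathfrak{A}_{m} \right\rvert$. Thus $\mathfrak{A}_{m}$ is a composition factor of this core, and therefore of $G_{n}^{f}$.
\end{proof}

It remains to apply Theorem~\ref{theorem:main} to quadratic maps. We begin with the odd primes in $S_{f}$.

\begin{lemma}
\label{lemma:odd}
Suppose that $d = 2$. Let $p \in S_{f}$ be odd, and let $q$ be the largest power of $p$ that divides $4^{n} -1$. Then the roots of $f^{\circ n}(z) -z$ modulo $p$ have multiplicity at most $q$.
\end{lemma}

\begin{proof}
By Example~\ref{example:unicritical}, the map $f_{p}$ is conjugate to $z^{2}$ or to $z^{2} -2$. Put $N = 2^{n}$. In the first case, the claim is clear from $z^{N} -z = z \left( z^{N -1} -1 \right)$. In the second case, setting $z = u +u^{-1}$, we have \[ T_{N}(z) -z = u^{-N} \left( u^{N -1} -1 \right) \left( u^{N +1} -1 \right) \, \text{.} \] The integers $N \pm 1$ are odd and coprime, with product $4^{n} -1$. So $u = -1$ is not a root, and each root $u \neq 1$ has multiplicity at most $q$. The root $u = 1$ has multiplicity $q +1$, which corresponds to multiplicity $(q +1)/2$ at $z = 2$.
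\end{proof}

Note that $3$ divides $4^{n} -1$ exactly once when $n$ is prime to $3$. For such $n$, Lemmas~\ref{lemma:local} and~\ref{lemma:odd} show that the prime $3$, if it lies in $S_{f}$, contributes at most $3^{5/3}$ to the root discriminant of each field $\Q(z)$, with $z \in Z_{n}$.

\begin{proof}[Proof of Theorem~\ref{theorem:degree}]
By Theorem~\ref{theorem:main}(1), it suffices to show that every large prime $n$ is admissible. A prime $p \neq 3$ that divides $4^{n} -1$ is greater than $n$. So, for large $n$, the primes $p \geq 5$ in $S_{f}$ contribute nothing, by Lemmas~\ref{lemma:local} and~\ref{lemma:odd}.

Now consider the prime $2$. If the coefficient of $z$ in $f$ is even, then $f^{\circ n}(z) -z$ has no multiple root modulo $2$. If it is odd, then \[ f^{\circ n}(z) -z \equiv \sum_{i = 1}^{n} \binom{n}{i} z^{2^{i}} +f^{\circ n}(0) \pmod{2} \, \text{.} \] This is the square of a polynomial whose derivative is the nonzero constant $n$, so its roots have multiplicity $2$. In both cases, the prime $2$ contributes at most $2^{3/2}$. Since $2^{3/2} 3^{5/3} < 20$, the period $n$ is admissible.
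\end{proof}

Finally, for the maps of Theorem~\ref{theorem:radicals}, all the points of period $2^{k}$ collide modulo $2$. This makes them Galois conjugate, while keeping the contribution of $2$ to the root discriminant small.

\begin{lemma}
\label{lemma:Eisenstein}
Let $f(z) = z^{2} +z +c$, with $c \in \Z$, and let $n \geq 4$ be a power of $2$. Then $\Phi_{n}$ is irreducible over $\Q$, and each of its roots $z$ satisfies $\rd_{2}\left( \Q(z) \right) \leq 2^{5/3}$.
\end{lemma}

\begin{proof}
Conjugating by a translation, we replace $f$ by \[ g(u) = f(u +c) -c = u^{2} +b u +c^{2} +c \, \text{,} \quad \text{where} \quad b = 2 c +1 \, \text{,} \] and we write $\Phi$ for the $n$th dynatomic polynomial of $g$. Put $m = n/2$, which is even. We have \[ g^{\circ n}(u) -u = \Phi(u) \left( g^{\circ m}(u) -u \right) \, \text{,} \] and $\Phi$ has degree $\nu = 2^{n} -2^{m}$. Modulo $2$, the map $g$ is the additive polynomial $1 +\phi$, where $\phi(u) = u^{2}$. As $n$ is a power of $2$, we have $(1 +\phi)^{n} = 1 +\phi^{n}$ and $\sum_{i < n} (1 +\phi)^{i} = \phi^{n -1}$, and similarly for $m$. Therefore
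\begin{equation}
\label{equation:mod2}
\Phi(u) \equiv u^{\nu} \quad \text{and} \quad \sum_{i = 0}^{n -1} g^{\circ i}(u) \equiv u^{2^{n -1}} \pmod{2} \, \text{.}
\end{equation}

From the identity $g(u) -g(u') = (u -u') (u +u' +b)$, we get \[ \Phi(u) = 1 +\prod_{i = 0}^{m -1} \left( g^{\circ (i +m)}(u) +g^{\circ i}(u) +b \right) \, \text{.} \] If $u$ is an even integer, then $g(u) \equiv u +c^{2} +c \pmod{4}$, so that $g(u)$ is even and $g^{\circ m}(u) \equiv u \pmod{4}$. At $u = 0$, each factor of the product is thus congruent to $b$ modulo $4$. Hence $\Phi(0) \equiv 1 +b^{m} \equiv 2 \pmod{4}$, and $\Phi$ is an Eisenstein polynomial at $2$. In particular, it is irreducible.

Let $v$ be a valuation on $\Qbar$ with $v(2) = 1$, and let $u$ be a root of $\Phi$, so that $v(u) = 1/\nu$. By~\eqref{equation:mod2}, we have \[ (g^{\circ n})'(u) = \prod_{i = 0}^{n -1} \left( b +2 g^{\circ i}(u) \right) \equiv 1 +2 u^{2^{n -1}} \pmod{4} \, \text{.} \] Since $(g^{\circ n})'(u) -1 = \Phi'(u) \left( g^{\circ m}(u) -u \right)$ and $2^{n -1}/\nu \leq 2/3$, it follows that \[ v\left( \Phi'(u) \right) \leq v\left( (g^{\circ n})'(u) -1 \right) = 1 +\frac{2^{n -1}}{\nu} \leq \frac{5}{3} \, \text{.} \] Thus $v(\disc \Phi) \leq 5 \nu/3$, and $\disc \Q(u)$ divides $\disc \Phi$.
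\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:radicals}]
The map $f$ is conjugate over $\Z[1/2]$ to $z^{2} +c +1/4$. So it is not exceptional and, by Example~\ref{example:unicritical}, the odd primes in $S_{f}$ divide $(4 c +1) (4 c +9)$. For $n = 2^{k}$, we have \[ 4^{n} -1 = \prod_{j = 0}^{k} \left( 2^{2^{j}} +1 \right) \, \text{.} \] By hypothesis, no prime $p \geq 5$ in $S_{f}$ divides this number, so these primes contribute nothing to the root discriminants. The prime $3$ contributes at most $3^{5/3}$, and the prime $2$ contributes at most $2^{5/3}$ by Lemma~\ref{lemma:Eisenstein}. Since $6^{5/3} < 20$, the period $n$ is admissible.

By Lemma~\ref{lemma:Eisenstein} again, the points of period $n$ form a single Galois orbit, and hence so do their multipliers. These points have degree $\Delta = 2^{n} -2^{n/2} \geq 2^{n -1}$. We conclude by applying Theorem~\ref{theorem:main}(3), with $\varepsilon = 1/7$.
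\end{proof}

\end{document}
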